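\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Embedded singular spectrum]{Embedded singular continuous spectrum for the potential $n^{-\alpha}\cos(\pi n^{3/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discrete Schr\"odinger operators with potential $\lambda n^{-\alpha}\cos(\pi\omega n^{3/2})$, $\alpha>1/2$, for a dense set of frequencies that includes $\omega=1$, and find a sharp transition at $\alpha=27/44$. Above this value the singular spectrum in $(-2,2)$ consists of at most finitely many eigenvalues. Below it, a dense set of boundary conditions produces dense point spectrum in $[-2,2]$. Moreover, after an arbitrarily small change of the potential at two sites, absolutely continuous, singular continuous and point spectrum coexist on all of $[-2,2]$.
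\end{abstract}

\maketitle

\section{Introduction}

This paper is about the singular spectrum that may be embedded in the absolutely continuous spectrum of the Schr\"odinger operator on $\ell^2(\Z_+)$ with potential
\begin{equation}\label{eq:family}
  \lambda\,\frac{\cos(\pi\omega n^\beta)}{n^\alpha}\,.
\end{equation}
For $\alpha>1/2$ the potential is square summable and the absolutely continuous spectrum is $[-2,2]$. If the cosine is replaced by bounded, centred i.i.d.\ random variables, then almost surely there is no other spectrum in $(-2,2)$ \cite{KLS}. Frank and Larson \cite{FL} proved the same for \eqref{eq:family} when $1<\beta<2\alpha$, for every $\omega\neq0$ and every boundary condition. They noted that their methods would probably need number theoretic assumptions on $\omega$ beyond this range, and expressed the belief that such assumptions are artificial as long as $\alpha>1/2$.

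Decay alone does not exclude embedded singular spectrum. Naboko \cite{Na} and Simon \cite{Si97} constructed decaying potentials with dense embedded eigenvalues. Embedded singular continuous spectrum, the subject of one of Simon's problems \cite{Si00}, was obtained by Denisov \cite{De}, Killip and Simon \cite{KS}, and Kiselev \cite{Ki}; see the survey \cite{DK07}. In all these works the potential is built to fit the desired spectrum, either inductively or by inverse spectral theory.

We show that both phenomena occur for one of the simplest members of the family \eqref{eq:family}, and we determine the rate of decay at which they set in. In particular, the theorem of Frank and Larson does not extend to all $\alpha>1/2$ and all $\omega\neq0$. As far as we know, this is also the first example of embedded singular continuous spectrum for a decaying potential that is given, apart from its values at two sites, by an elementary formula.

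Throughout the paper $e(x)=e^{2\pi ix}$ and
\begin{equation}\label{eq:V}
  V(n)=\lambda\,\frac{\cos(\pi\omega n^{3/2})}{n^\alpha}\,,\qquad \lambda\neq0\,,\quad \omega>0\,,\quad \alpha>1/2\,.
\end{equation}
We assume that $\omega^2\in\Q$ and that a cubic Gauss sum does not vanish:
\begin{equation}\label{eq:G}
  \varrho:=\frac{16}{27\omega^2}=\frac PQ\quad\mbox{with coprime }P,Q\in\Z_+\,,\qquad
  G:=\frac1Q\sum_{l=1}^Q e(\varrho l^3)\neq0\,.
\end{equation}
The number $G$ is real. If $Q$ is the cube of a prime $p$, then $G=1/p$. Thus \eqref{eq:G} holds for $\omega=1$, for $\omega=2$, and for a dense set of $\omega$.

Let $(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1}$ with $\psi_0=0$, and let $\Pi_n$ be the projection onto $\delta_n$. The operator with boundary condition $\mu\in\R$ is $H^\mu_V=\Delta+V+\mu\Pi_1$. Our main results are the following two theorems.

\begin{theorem}\label{thm:above}
Assume \eqref{eq:G} and let $\alpha>27/44$. For every $\mu\in\R$ and every real $V_0\in\ell^1$, the operator $H^\mu_{V+V_0}$ has no singular continuous spectrum, and its eigenvalues in $(-2,2)$ belong to the finite set $\{2\cos(\frac{\pi j}{6PQ}):j\in\Z\}$.
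\end{theorem}

\begin{theorem}\label{thm:below}
Assume \eqref{eq:G} and let $1/2<\alpha<27/44$.
\begin{enumerate}
\item For a dense set of $\mu\in\R$, the eigenvalues of $H_V^\mu$ are dense in $[-2,2]$.
\item For a dense set of $(\mu_1,\mu_2)\in\R^2$, the operator $H=\Delta+V+\mu_1\Pi_1+\mu_2\Pi_2$ satisfies
\[
  \sigma_{sc}(H)=\sigma_{ac}(H)=[-2,2]\,,
\]
and its eigenvalues are dense in $[-2,2]$.
\end{enumerate}
\end{theorem}

For instance, Theorem~\ref{thm:below} applies to $V(n)=n^{-3/5}\cos(\pi n^{3/2})$. For comparison, here is what was known about the family \eqref{eq:family}.

\begin{proposition}\label{prop:known}
For the potential \eqref{eq:family} with $\alpha>0$ and $\lambda,\omega\ne0$ the following holds.
\begin{enumerate}
\item If $\alpha>1/2$, then $[-2,2]$ is an essential support of the absolutely continuous spectrum. For almost every $\mu$ there is no singular spectrum in $(-2,2)$.
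\item If $0<\beta\leq1$, the singular spectrum in $(-2,2)$ is finite.
\item If $1<\beta<2\alpha$ or $\alpha>1$, there is no singular spectrum in $(-2,2)$.
\item If $1<\beta<2$ and $\alpha<1-\beta/2$, there is no absolutely continuous spectrum.
\end{enumerate}
\end{proposition}

The first assertion in (1) is due to Christ and Kiselev \cite{CK98}, Remling \cite{Re}, and Deift and Killip \cite{DK}; see \cite{KS} for the discrete case. The second follows from it by spectral averaging \cite{Si05}. Part (2) is due to Stolz \cite{St} and Lukic \cite{Lu}. For (3) see \cite{FL}. Part (4) is due to Kr\"uger \cite{Kr}, with a correction in \cite{FL}. For $\beta=3/2$, part (3) requires $\alpha>3/4$.

\begin{remark}
Some comments on the scope of the theorems:
\begin{enumerate}
\item By Proposition~\ref{prop:known} (1), which holds for all square summable potentials, the sets of parameters in Theorem~\ref{thm:below} necessarily have measure zero. The parameters we produce are not explicit.
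\item We do not know whether the boundary condition alone suffices to produce singular continuous spectrum. We do not treat the endpoint $\alpha=27/44$, the case $G=0$, or irrational $\omega^2$.
\end{enumerate}
\end{remark}

Let us explain where the number $27/44$ comes from. Put
\[
  \gamma=2\alpha-\tfrac12\,,
\]
so that $\alpha=1/2$ and $\alpha=27/44$ correspond to $\gamma=1/2$ and $\gamma=8/11$. At energy $2\cos(\pi\kappa)$, a wave is reflected near the sites $n\approx3\varrho l^2$, $l\in\Z_+$, with amplitudes proportional to $l^{-\gamma}e(\varrho(\kappa\pm l)^3)$. If $3\varrho\kappa$ is close to a fraction $a/q$, the phase factor splits into plane waves of size $q^{-1/2}$, whose frequencies miss resonance by at least a multiple of $q^{-2}$. Since $G\neq0$, the potential has a small nonzero local mean, which shifts all frequencies by a multiple of $l^{-\gamma}$. For suitable $a/q$ and $\kappa$ this shift cancels the mismatch, to second order, at some $l=L\approx q^{2/\gamma}$. The resonance then lasts for $Lq^{-1/4}$ steps. It creates a barrier across which solutions grow by the exponential of $L^{1-\gamma}q^{-3/4}\approx L^{1-11\gamma/8}$.

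Section~\ref{sec:transfer} contains two lemmas on products of matrices, and Section~\ref{sec:sums} the exponential sum bounds. Theorem~\ref{thm:above} is proved in Section~\ref{sec:above}. We construct the barriers in Section~\ref{sec:barriers} and use them in Section~\ref{sec:below} to trap eigenfunctions and split them.

Several ingredients have precedents. The passage from $n$ to $l$ is modelled on the treatment of the Kronig--Penney model in an electric field by Frank and Larson \cite{FLKP}, which builds on ideas of Buslaev and Perelman \cite{Pe}. The frequency shift is the WKB correction familiar from \cite{CK01}. That Weyl sums can be unexpectedly large along one-parameter families of coefficients was observed in \cite{BPPSV}. The idea of reaching singular continuous spectrum by repeatedly splitting eigenvalues is Kiselev's \cite{Ki}. He designs a new piece of potential for each splitting. Here the potential is fixed, and the splittings have to be found in it.

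\section{Transfer matrices}\label{sec:transfer}

Let $\cE=(-2,0)\cup(0,2)$. For $E=2\cos k\in\cE$ with $0<k<\pi$, let $\kappa\in(-\frac12,\frac12)$ be congruent to $k/\pi$ modulo one. Implicit constants may depend on $\alpha,\lambda,\omega$ and on a compact set $\Lambda\subset\cE$ containing $E$.

Let $\psi$ solve $\psi_{n+1}+\psi_{n-1}+V(n)\psi_n=E\psi_n$. Define $Y_n=(A_n,B_n)$ by $\psi_m=A_ne^{ikm}+B_ne^{-ikm}$ for $m=n-1,n$. Then $|Y_n|\asymp|\psi_{n-1}|+|\psi_n|$ and
\begin{equation}\label{eq:Y}
  Y_{n+1}=(1+M_n)Y_n\,,\qquad
  M_n=\frac{iV(n)}{2\sin k}\begin{pmatrix}1&e(-\kappa n)\\-e(\kappa n)&-1\end{pmatrix}.
\end{equation}
The matrices $1+M_n$ belong to $SU(1,1)$, and real solutions correspond to vectors of the form $(\zeta,\bar\zeta)$. We say that the transfer matrices are \emph{bounded on an interval} if the products over all its subintervals are bounded by a constant.

Let $z$ be a sequence of numbers or matrices on an interval $I\subset\Z$ with at most $L$ elements, $L\geq3$. For a power of two $X<2L$, cut $I$ from the left into intervals $J$ of length $X$, the last one possibly shorter. We call these intervals dyadic and put
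\[
  \|z\|_X^2=\sum_J\max_{J'\subset J}\Bigl|\sum_{l\in J'}z_l\Bigr|^2\,,\qquad \cV(z)=\sum_X\|z\|_X^2\,,
\]
where $J'$ runs over all subintervals. Then $\|\cdot\|_X$ is a norm bounded by the $\ell^1$ norm, and $\|z\|_X^2\leq LX\|z\|_\infty^2$. By partial summation, multiplying $z$ by a monotone sequence with values in $[0,A]$ increases $\|z\|_X$ at most by the factor $2A$.

\begin{lemma}\label{lem:product}
Let $T_{I'}$ denote the ordered product of matrices $1+M_l$ over an interval $I'\subset I$. There is an absolute constant $c>0$ with the following properties.
\begin{enumerate}
\item If $\cV(M)\leq c(\log L)^{-2}$, then $T_I=1+\sum_{l\in I}M_l+O(\cV(M))$, and $T_{I'}=1+O(\cV(M)^{1/2}\log L)$ for all $I'\subset I$.
\item If $\|M\|_\infty\leq c/\log L$, then $I$ is a union of $O(1+\cV(M)\log^3L)$ intervals on each of which the products are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
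Adding zeros, we may assume that $|I|$ is a power of two. For dyadic $J$ write $T_J=1+S_J+R_J$ with $S_J=\sum_JM_l$. Put $\cV_J=\sum|S_{J'}|^2$, summed over dyadic $J'\subseteq J$. If $J',J''$ are the halves of $J$, then
\[
  R_J=R_{J'}+R_{J''}+(S_{J''}+R_{J''})(S_{J'}+R_{J'})\,.
\]
Hence $|R_J|\leq\sum_{J'\subsetneq J}(|S_{J'}|^2+|R_{J'}|^2)$. Since $\sum_{J'\subsetneq J}\cV_{J'}^2\leq\cV_J^2\log_2(2L)$, induction gives $|R_J|\leq2\cV_J$ whenever $4\cV_J\log_2(2L)\leq1$. Every interval is a disjoint union of $O(\log L)$ dyadic ones, and (1) follows.

For (2), take the maximal dyadic intervals with $\cV_J\leq c(\log L)^{-2}$. They cover $I$, and there are $O(\cV(M)\log^2L)$ dyadic intervals of each length that violate this inequality.
\end{proof}

We abbreviate $[b]=\bigl(\begin{smallmatrix}0&\bar b\\b&0\end{smallmatrix}\bigr)$. The next lemma removes an oscillating part of the coefficients.

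\begin{lemma}\label{lem:remove}
Suppose that $T_l=1+[b_l'+b_l'']+O(\eps)$ on an interval, where $|b_l'|+|b_l''|\leq A$ and the partial sums $r_l=\sum_{j<l}b_j''$ satisfy $|r_l|\leq r\leq1/2$. Then
\[
  (1+[r_{l+1}])^{-1}\,T_l\,(1+[r_l])=1+[b_l']+O(\eps+Ar)\,.
\]
\end{lemma}

\begin{proof}
We have $T_l(1+[r_l])=1+[r_{l+1}]+[b_l']+O(\eps+Ar)$ and $(1+[r_{l+1}])^{-1}=1+O(r)$.
\end{proof}

\section{Exponential sum bounds}\label{sec:sums}

We use the Kuzmin--Landau inequality \cite[Lemma~4.19]{Ti}: if $\Psi'$ is monotone and $\dist(\Psi',\Z)\geq d$ on an interval, then the sum of $e(\Psi(l))$ over that interval is $O(1/d)$.

\begin{lemma}\label{lem:single}
Let $z_l=e(\Psi(l))$ on an interval of length at most $L$, where $\Psi\in C^3$ is real and $\Psi''$ is monotone.
\begin{enumerate}
\item If $\dist(\Psi',\Z)\geq d$, then $\|z\|_X^2\lesssim\min\{L/d,\,L/(Xd^2)\}$.
\item If $|\Psi''|\asymp\delta_2\in[L^{-3},1]$, then $\|z\|_X\lesssim(1+L\delta_2)\delta_2^{-1/2}\log L$.
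\item If $|\Psi'''|\geq\delta_3\in(0,1]$ and $\Psi'$ varies by at most one, then $\|z\|_X\lesssim\delta_3^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each of the $O(L/X)$ terms in $\|z\|_X^2$ is $O(\min\{X,1/d\}^2)$.

For (2) and (3), cut the interval into $O(1+L\delta_2)$, respectively $O(1)$, pieces on which $\Psi'$ is monotone and stays within $1/2$ of a single integer. Put $t_0=\delta_2^{1/2}$, respectively $t_0=\delta_3^{1/3}$. For $t\geq t_0$, the number $n(t)$ of integers $l$ in a piece with $\dist(\Psi'(l),\Z)\leq t$ is $O(t/\delta_2)$, respectively $O((t/\delta_3)^{1/2})$. The part with $\dist(\Psi',\Z)\leq t_0$ contributes at most $n(t_0)$ to $\|z\|_X$. By Kuzmin--Landau, the part with $t<\dist(\Psi',\Z)\leq2t$ contributes $O((n(2t)/t)^{1/2})$. Now sum over $t=2^jt_0$.
\end{proof}

Let $f(x)=\omega x^{3/2}/2$ and $I_l=\{n:l-\frac12<f'(n)\leq l+\frac12\}$. The cell $I_l$ consists of $\asymp l$ sites, all equal to $3\varrho l^2+O(l)$. We now pass from the variable $n$ to the variable $l$. Define
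\[
  s_l(\xi)=\sum_\pm e\bigl(\varrho(\xi\pm l)^3\mp\tfrac18\bigr)\,,\quad
  \lambda_*=\frac{\lambda\sqrt{6\varrho}}{4(3\varrho)^\alpha\sin k}\,,\quad
  \nu=\frac{\sqrt2\lambda_*G}{\pi}\,,\quad h(x)=\int_1^x\frac{dt}{t^\gamma}\,.
\]
Note that $\nu\neq0$ by \eqref{eq:G}.

\begin{proposition}\label{prop:reduction}
The transfer matrices are bounded on each cell $I_l$, uniformly in $l$. Let $n_l$ be the first site of $I_l$. There are real numbers $\vartheta_l$ such that $Z_l=\diag(e^{-i\vartheta_l},e^{i\vartheta_l})Y_{n_l}$ satisfies $Z_{l+1}=T_lZ_l$, where $T_l\in SU(1,1)$ and
\begin{equation}\label{eq:T}
  T_l=1+[b_l]+O(l^{-\gamma-1/2})\,,\qquad b_l=-i\lambda_*l^{-\gamma}s_l(\kappa)\,e(\nu h(l))\,.
\end{equation}
If the potential is changed on $I_l$ by at most $\eps\leq1$ in $\ell^1$ norm, then $T_l$ changes by $O(\eps)$.
\end{proposition}

\begin{proof}
Let $\xi\in\{0,\pm\kappa\}$ and $y_0=l+\xi$. On $I_l$ the function $|f'-y_0|$ is bounded by a constant less than one. By \cite[Lemma~4.8]{Ti}, the sum of $e(f(n)-y_0n)$ over $I_l$ therefore equals the corresponding integral up to $O(1)$. The substitution $x=3\varrho y^2$ and the method of stationary phase give
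\begin{align*}
  \sum_{n\in I_l}e(f(n)-\xi n)
  &=6\varrho\, e(-\varrho y_0^3)\int_{l-1/2}^{l+1/2}e\bigl(\varrho(y-y_0)^2(2y+y_0)\bigr)\,y\,dy+O(1)\\
  &=\sqrt{6\varrho l}\;e\bigl(-\varrho(l+\xi)^3+\tfrac18\bigr)+O(1)\,.
\end{align*}
Since $n^{-\alpha}=(3\varrho l^2)^{-\alpha}(1+O(1/l))$ on $I_l$, we obtain
\[
  \sum_{n\in I_l}M_n=i\lambda_*l^{-\gamma}\begin{pmatrix}s_l(0)&\overline{s_l(\kappa)}\\-s_l(\kappa)&-s_l(0)\end{pmatrix}+O(l^{-\gamma-1/2})\,.
\]
Lemma~\ref{lem:single} (2) with $\delta_2=1/l$ gives $\cV(M)\lesssim l^{-2\gamma}\log^3l\lesssim l^{-\gamma-1/2}$ on $I_l$. By Lemma~\ref{lem:product}, the products over subintervals of $I_l$ are bounded, and the full product equals $1+\sum M_n+O(l^{-\gamma-1/2})$. The boundedness also implies the last assertion of the proposition.

The sequence $s_l(0)$ is real and $Q$-periodic, with mean $\sqrt2G$. We can thus choose $\vartheta_l$ with $\vartheta_{l+1}-\vartheta_l=\lambda_*l^{-\gamma}s_l(0)$ and $\vartheta_l=\pi\nu h(l)+O(l^{-\gamma})$. The change of variables removes the diagonal part up to $O(l^{-2\gamma})$ and yields \eqref{eq:T}.
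\end{proof}

Suppose now that
\begin{equation}\label{eq:approx}
  3\varrho\kappa=\frac aq+\delta\,,\qquad \gcd(a,q)=1\,.
\end{equation}
The sequences $e(\pm\varrho l^3+al^2/q)$ have period $Qq$. Their Fourier coefficients are $O(q^{-1/2})$, as one sees by fixing $l$ modulo $Q$ and using the standard bound for quadratic Gauss sums. Hence
\begin{equation}\label{eq:Fourier}
  b_l=l^{-\gamma}\sum_\pm\sum_{j\bmod Qq}C_{\pm,j}\,e(\Psi_{\pm,j}(l))\,,\qquad |C_{\pm,j}|\lesssim q^{-1/2}\,,
\end{equation}
with $\Psi_{\pm,j}(x)=\delta x^2+\nu h(x)+(\pm3\varrho\kappa^2+\frac j{Qq})x$. We have
\begin{equation}\label{eq:frequency}
  \Psi_{\pm,j}'(x)=m_{\pm,j}+\Omega(x)+O(|\delta|)\,,\quad
  m_{\pm,j}=\frac{\pm Q^2a^2+3Pqj}{3PQq^2}\,,\quad \Omega(x)=2\delta x+\nu x^{-\gamma}\,,
\end{equation}
where the $O(|\delta|)$ term does not depend on $x$. The basic arithmetic fact is that
\begin{equation}\label{eq:mismatch}
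  \dist(m_{\pm,j},\Z)\geq\frac1{3PQq^2}\qquad\mbox{unless } q\mid Q^2\,.
\end{equation}

Fix a large constant $C_1$. We call the approximation \eqref{eq:approx} \emph{critical} at scale $L$ if
\[
  C_1^{-1}\leq|\delta|L^{1+\gamma}\leq C_1\qquad\mbox{and}\qquad q\geq C_1^{-1}L^{\gamma/2}\,.
\]

\begin{proposition}\label{prop:variation}
Let $1/2<\gamma\leq1$ and consider $b$ on $[L,2L)$ for large $L$. Suppose that \eqref{eq:approx} holds with $q\leq L^{2/3}$, $q|\delta|\leq L^{-2/3}$ and $q\nmid Q^2$.
\begin{enumerate}
\item If the approximation is not critical, then
\[
  \cV(b)\lesssim L^{-2\gamma}\bigl(L\sqrt q+L^2q|\delta|+L^{1+\gamma/2}\bigr)\log^3L\,.
\]
\item If $\gamma\geq2/3$, then in all cases $\cV(b)\lesssim L^{(8-11\gamma)/6}\log^3L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We estimate $\|z\|_X$ for $z_l=l^\gamma b_l$. If $X\leq\sqrt q$, the trivial bound gives $\|z\|_X^2\lesssim L\sqrt q$. So let $X>\sqrt q$ and apply the triangle inequality to \eqref{eq:Fourier}.

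Put $D=|\delta|L+L^{-\gamma}$, so that $|\Psi_{\pm,j}'-m_{\pm,j}|\leq CD$. Call an index near if $\dist(m_{\pm,j},\Z)\leq2CD+1/q$. By Lemma~\ref{lem:single} (1), the other indices contribute to $\|z\|_X$ at most a multiple of
\[
  q^{-1/2}\sum_{1\leq i\leq q}\Bigl(\frac LX\Bigr)^{1/2}\frac qi\lesssim(L\sqrt q)^{1/2}\log L\,.
\]
There are $O(\min\{1+qD,q\})$ near indices. We bound the square of their contribution in three cases. Here $c>0$ is a small constant independent of $C_1$.

If $D\leq cq^{-2}$, then $\dist(\Psi'_{\pm,j},\Z)\gtrsim q^{-2}$ by \eqref{eq:mismatch}. Lemma~\ref{lem:single} (1) gives the bound $Lq\lesssim L^{1+\gamma/2}$.

If $D>cq^{-2}$ and $|\delta|L^{1+\gamma}\notin[C_1^{-1},C_1]$, then $|\Psi''_{\pm,j}|\asymp D/L$. Lemma~\ref{lem:single} (2) gives the bound
\[
  \frac{(1+qD)^2L}{qD}\log^2L\lesssim\Bigl(\frac L{qD}+LqD\Bigr)\log^2L\,.
\]
Here $L/(qD)\lesssim LD^{-1/2}\leq L^{1+\gamma/2}$ and $LqD\leq L^2q|\delta|+L\sqrt q$. For large $C_1$, these two cases cover all non-critical approximations. This proves (1).

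If the approximation is critical and $\gamma\geq2/3$, there are $O(1)$ near indices. Since $|\Psi'''_{\pm,j}|\asymp L^{-2-\gamma}$, Lemma~\ref{lem:single} (3) gives the bound $q^{-1}L^{2(2+\gamma)/3}\lesssim L^{4/3+\gamma/6}$. The three terms in the parenthesis in (1) are also at most $L^{4/3+\gamma/6}$, and (2) follows.
\end{proof}

The error term in \eqref{eq:T} has $\ell^1$ norm $O(L^{1/2-\gamma})$ on $[L,2L)$. The bounds in Proposition~\ref{prop:variation} therefore hold for $T_l-1$ as well.

\section{Proof of Theorem~\ref{thm:above}}\label{sec:above}

Let $E\in(-2,2)$ lie outside the finite set in the theorem. Then $E\in\cE$ and $3\varrho\kappa\notin Q^{-2}\Z$. We claim that all solutions of the eigenvalue equation are bounded. For $\gamma>1$ this is clear from \eqref{eq:T}, so let $8/11<\gamma\leq1$.

For each $L$, Dirichlet's theorem provides \eqref{eq:approx} with $q\leq L^{2/3}$ and $q|\delta|\leq L^{-2/3}$. Since $3\varrho\kappa\notin Q^{-2}\Z$, we have $q\nmid Q^2$ once $L$ is large. By Proposition~\ref{prop:variation} (2) and Lemma~\ref{lem:product}, the product of the $T_l$ over any subinterval of $[L,2L)$ is $1+O(L^{-\eps})$ for some $\eps>0$. Multiplying these bounds over $L=2^j$ proves the claim.

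Boundedness of all solutions is preserved under $\ell^1$ perturbations, and it excludes subordinate solutions. By subordinacy theory \cite{GP,KP}, the singular part of the spectral measure in $(-2,2)$ is carried by the energies with a subordinate solution. It is thus carried by the finite set in the theorem.\qed

\section{Barriers}\label{sec:barriers}

From now on $1/2<\gamma<8/11$. Given $N\in\Z_+$ and $\tau\in\R$, a \emph{truncation} is the restriction of
\[
  \Delta+V+\mu_1\Pi_1+\mu_2\Pi_2+\tau\Pi_N
\]
to $\{n_*,\dots,N\}$, where $n_*\in\{1,2,3\}$. The parameters $\mu_1,\mu_2$ range over a fixed bounded set, on which constants may depend.

\begin{proposition}\label{prop:window}
There are $\eps_0\in(0,1)$ and $C_0$, depending only on $\gamma$, such that for every compact $\Lambda\subset\cE$ there is an $n_0$ with the following property. For all large $R$, every interval $J\subset\Lambda$ of length $1/R$ contains an interval $W$ for which one can find $N,\tau,B,S$ with
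\[
  R\leq N\leq R^{C_0}\,,\qquad |W|\geq8/N\,,\qquad N^{\eps_0}\leq B\,,\qquad BN^{\eps_0}\leq S\leq N\,,
\]
such that the following holds.
\begin{enumerate}
\item If $\psi$ solves the eigenvalue equation at an energy in $W$ for $3\leq n\leq N$, and $\psi_{N+1}=\tau\psi_N$, then
\[
  |\psi_N|+|\psi_{N+1}|\leq e^{-S}\max_{3\leq n\leq N}|\psi_n|\,.
\]
\item Every truncation has an eigenvalue $p$ in the middle half of $W$ such that the first entry of the normalized eigenvector has modulus at least $e^{-B}$, and such that $(p-1/N,p+1/N)$ contains at most $n_0$ eigenvalues.
\end{enumerate}
\end{proposition}

We call $W$, together with these data, a \emph{window}. The first property says that there is a strong barrier just to the left of $N$. The second says that the region in front of the barrier has a mode that is coupled to the origin much more strongly than to infinity.

\begin{proof}
Define $\eps_0>0$ by $5\eps_0=1-\frac{11}8\gamma-(1-\frac32\gamma)_+$.

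\emph{Step 1: The choice of $W$.} Choose a prime $u\asymp R$ and an integer $t$ such that $\kappa=2Qt/u$ corresponds to an energy in the middle third of $J$. Then $u\nmid t$. Choose $v\asymp u^{8/\eps_0}$ with $tv\equiv-1\bmod u$ and $v\equiv1\bmod6PQ$. Define $s$ by $su-tv=1$, and put
\[
  q=uv\,,\qquad a=3P(tv+su)\,,\qquad \kappa_0=Q\Bigl(\frac tu+\frac sv\Bigr)=\frac{2Qt}u+\frac Qq\,.
\]
Then $3\varrho\kappa_0=a/q$ and $\gcd(q,6PQa)=1$. Since $(tv+su)^2=4tsq+1$, the numbers in \eqref{eq:frequency} are
\[
  m_{\pm,j}=\pm m\pm\frac{12PQts}q+\frac j{Qq}\,,\qquad\mbox{where } m=\frac{3PQ}{q^2}\,.
\]
For each sign there is exactly one $j\bmod Qq$ with $m_{\pm,j}\equiv\pm m\bmod1$, and this $j$ is divisible by $Q$. By the Chinese remainder theorem, the corresponding Fourier coefficient is $G$ times a normalized quadratic Gauss sum modulo $q$. Hence $|C_{\pm,j}|=|\lambda_*G|q^{-1/2}$ for these two indices.

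Let $\nu_0$ be the value of $\nu$ at $\kappa_0$. Define $L$, $\delta_0$ and $g$ by
\[
  m=(1+\gamma)|\nu_0|L^{-\gamma}\,,\qquad \delta_0=\tfrac\gamma2\nu_0L^{-1-\gamma}\,,\qquad g=q^{-5/2}\,.
\]
In particular $L^{-\gamma}\asymp q^{-2}$. Let $E_0$ be the energy with $3\varrho\kappa=a/q+\delta_0$, and set
\[
  W=[E_0-\eta,E_0+\eta]\,,\qquad \eta=\eps g/L\,,
\]
where the small constant $\eps$ is fixed in Step 2. For large $R$ we have $W\subset J$. For $E\in W$, the relation \eqref{eq:approx} holds with $\delta=\delta_0(1+o(1))$, and $\nu=\nu_0+O(L^{-1-\gamma})$.

Let $L_1=L/C_2$. We choose the constant $C_2$ so large that, for $E\in W$,
\begin{equation}\label{eq:C2}
  |\delta|L_1^{1+\gamma}<C_1^{-1}\qquad\mbox{and}\qquad|\Omega(x)|\geq10m\quad\mbox{for }x\leq2L_1\,.
\end{equation}
On $[L_1,2L]$ write $b=b^++b^-+b^\circ$, where $b^\pm$ are the two terms of \eqref{eq:Fourier} singled out above. After subtracting an integer multiple of $x$, their phases satisfy
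\[
  \Psi_\pm'(x)=\pm m+\Omega(x)+O(L^{-1-\gamma})\,,\qquad|\Omega(x)|\lesssim q^{-2}\,.
\]
We have $|b^\pm_l|\asymp g$ and $|b_l|+|b^\circ_l|\lesssim q^{-2}$. The frequencies in $b^\circ$ are within $O(q^{-2})$ of the nonzero multiples of $1/(Qq)$ modulo one. By Kuzmin--Landau, therefore,
\begin{equation}\label{eq:far}
  \Bigl|\sum_{L_1\leq j<l}b_j^\circ\Bigr|\lesssim g\,q\log q=q^{-3/2}\log q\,.
\end{equation}
Since $L^{-\gamma-1/2}\lesssim q^{-3}$, Lemma~\ref{lem:remove} conjugates $T_l$ on $[L_1,2L]$ to
\begin{equation}\label{eq:two waves}
  1+[b_l^++b_l^-]+O(q^{-3})\,.
\end{equation}

\emph{Step 2: The barrier.} We use the coordinates belonging to $E_0$ and regard $E_0-E$ as a perturbation of the potential. By Proposition~\ref{prop:reduction} this adds $O(\eta L)=O(\eps g)$ to \eqref{eq:two waves}.

Let $\varsigma=-\sgn\nu_0$. We chose $L$ and $\delta_0$ so that $\Psi_\varsigma'(L)=O(L^{-1-\gamma})$ and $\Psi_\varsigma''(L)=O(L^{-2-2\gamma})$. Moreover $|\Psi_\varsigma'''|\lesssim L^{-2-\gamma}$. On the interval $|x-L|\leq\eps Lq^{-1/4}$ it follows that
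\[
  |\Psi_\varsigma'(x)|\lesssim\eps g\,,\qquad|\Psi_{-\varsigma}'(x)|\asymp q^{-2}\,.
\]
On this interval the partial sums of $b^{-\varsigma}$ are $O(q^{-1/2})$, so Lemma~\ref{lem:remove} removes $b^{-\varsigma}$ at the cost of an error $O(gq^{-1/2})$. The remaining term is $b_l^\varsigma=g_0(1+o(1))e(\Theta(l))$, where $g_0\asymp g$ and $\Theta-\Psi_\varsigma$ is constant. Conjugating by $\diag(e(-\Theta/2),e(\Theta/2))$, we arrive at $1+[g_0]+O(\eps g)$.

All these changes of variables are bounded, have bounded inverses, do not depend on $E\in W$, and preserve vectors of the form $(\zeta,\bar\zeta)$. On such vectors one step acts as
\[
  \zeta\mapsto\zeta+g_0\bar\zeta+O(\eps g|\zeta|)\,.
\]
For small $\eps$, the inverse map preserves the cone $|\operatorname{Re}\zeta|\leq|\operatorname{Im}\zeta|$, and on this cone it multiplies $|\operatorname{Im}\zeta|$ by at least $1+g_0/2$. Let $N+1=n_l$, where $l$ is the last integer of the interval. Choose $\tau$ so that the data $(\psi_N,\psi_{N+1})=(1,\tau)$ lie in the cone. Then (1) holds with
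\[
  S\asymp gLq^{-1/4}\asymp L^{1-11\gamma/8}\,.
\]
We have $N\asymp L^2$ and $\eta N\asymp gL\gg S$. Put $B=SN^{-\eps_0}$. All the stated inequalities between $R,N,|W|,B$ and $S$ then hold for large $R$.

\emph{Step 3: The range $l\leq L_1$.} Let $E\in W$ and $u^7\leq L'\leq L_1$. We claim that on $[L',2L')$
\begin{equation}\label{eq:inner}
  \cV(T-1)\lesssim L^{(1-3\gamma/2)_+}\log^3L\,.
\end{equation}
If $L'\geq q^{3/2}$, we apply Proposition~\ref{prop:variation} (1) with the fraction $a/q$, which is not critical by \eqref{eq:C2}.

If $L'<q^{3/2}$, we take a Dirichlet approximation $3\varrho\kappa=a'/q'+\delta'$ with $q'\leq L'^{2/3}$ and $q'|\delta'|\leq L'^{-2/3}$. The number $3\varrho\kappa$ is within $O(1/q)$ of the reduced fraction $6Pt/u$, and this forces $q'\nmid Q^2$. Suppose the approximation were critical. Since $q'<q$, we have $|\delta'|\geq1/(2qq')$, whence $q\gtrsim L'^{1/3+\gamma}$. Also $q'\gtrsim L'^{\gamma/2}$ gives $q'>u$, so that
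\[
  \frac1{uL'^{2/3}}\leq\Bigl|\frac{a'}{q'}-\frac{6Pt}u\Bigr|\lesssim|\delta'|+\frac1q\lesssim L'^{-1/3-\gamma}\,.
\]
This contradicts $L'\geq u^7$. Hence Proposition~\ref{prop:variation} (1) applies in this case as well.

In both cases it gives $\cV(T-1)\lesssim(1+q^{2-3\gamma}+L'^{1-3\gamma/2})\log^3L$. Since $q^2\lesssim L$, this implies \eqref{eq:inner}.

We now apply Lemma~\ref{lem:product} (2), treating each of the first $O(u^{14})$ sites as a separate interval. It follows that the sites in the cells with $l\leq L_1$ can be divided into
\begin{equation}\label{eq:pieces}
  O\bigl(u^{14}+L^{(1-3\gamma/2)_+}\log^7L\bigr)=o(B)
\end{equation}
intervals on which the transfer matrices are bounded.

\emph{Step 4: The range $L_1\leq l\leq2L_1$.} We show that here the transfer matrices are bounded, for every $E\in W$. The matrix $T_l$ acts on the unit disc by a hyperbolic isometry, which for $|\zeta|\leq1/2$ has the form
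\[
  \zeta\mapsto\zeta+b_l-\bar b_l\zeta^2+O(L^{-\gamma-1/2})\,.
\]
We construct an approximate orbit. Let $\zeta_l=\zeta_l^{(1)}+\zeta_l^{(2)}+\zeta_l^{(3)}$, where
\[
  \zeta_l^{(1)}=\sum_\pm\frac{b_l^\pm}{e(\Psi_\pm'(l))-1}\,,\qquad
  \zeta_l^{(2)}=\sum_{L_1\leq j<l}b_j^\circ\,,\qquad
  \zeta_l^{(3)}=-\sum_{L_1\leq j<l}\bar b_j\bigl(\zeta_j^{(1)}\bigr)^2\,.
\]
By \eqref{eq:C2} we have $|\Psi_\pm'|\asymp q^{-2}$, and $|\Psi_\pm''|\lesssim q^{-2}/L$. Thus $|\zeta_l^{(1)}|\lesssim q^{-1/2}$ and
\[
  \zeta_{l+1}^{(1)}-\zeta_l^{(1)}=b_l^++b_l^-+O(q^{-1/2}/L)\,.
\]
To bound $\zeta^{(3)}$, insert \eqref{eq:Fourier}. Each resulting term has an amplitude whose size and total variation are $O(q^{-7/2})$. The derivative of its phase is $\Omega+n'm+j'/(Qq)+O(L^{-1-\gamma})$ with $|n'|\leq3$, and each $j'\bmod Qq$ occurs a bounded number of times. By \eqref{eq:C2} and Kuzmin--Landau,
\[
  |\zeta_l^{(3)}|\lesssim q^{-7/2}(q^2+q\log q)\lesssim q^{-3/2}\,.
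\]
Together with \eqref{eq:far} this gives
\[
  \zeta_{l+1}=\zeta_l+b_l-\bar b_l\zeta_l^2+O(q^{-4}\log q+q^{-1/2}/L)\,.
\]
Since $Lq^{-4}\asymp L^{1-2\gamma}$, all the errors sum to $o(1)$. So for $l<l'$ the product $T_{l'-1}\cdots T_l$ maps $\zeta_l=o(1)$ to a point at hyperbolic distance $o(1)$ from $\zeta_{l'}=o(1)$. Its norm is therefore $1+o(1)$.

\emph{Step 5: Proof of (2).} Let $K$ be a truncation. Let $[N_1,N_2]$ be the set of sites covered by Step 4, so that $N_2-N_1\asymp N$. For $E$ in the middle half of $W$, let $\psi$ be the solution satisfying the left boundary condition of $K$. Let $\chi$ equal one to the left of $N_1$, vanish to the right of $N_2$, and be linear in between. By Step 4,
\[
  \|(K-E)\chi\psi\|\leq\frac CN\|\chi\psi\|\,.
\]
Hence $K$ has a normalized eigenvector $\xi$, with eigenvalue within $2C/N$ of $E$, such that $|\langle\xi,\chi\psi\rangle|\geq\|\chi\psi\|/(2\sqrt N)$. In particular $\xi$ has norm at least $1/(2\sqrt N)$ on the sites $n\leq N_2$. By Steps 3 and 4, the transfer matrices there have norm $e^{o(B)}$. So the first entry of $\xi$ has modulus at least $e^{-B}$.

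It remains to count eigenvalues. By \eqref{eq:two waves}, the transfer matrices at $E_0$ are bounded on any $1/g$ consecutive cells with $L_1\leq l\leq2L$. In view of \eqref{eq:pieces}, we can cut $\{n_*,\dots,N\}$ into $O(\eta N)$ intervals of length at most $c/\eta$ on which the transfer matrices at $E_0$ are bounded. If $\varphi\neq0$ vanishes at the first two sites of each interval, then variation of constants gives $\|(K-E_0)\varphi\|>\eta\|\varphi\|$, provided $c$ is small. Such vectors form a subspace of codimension $O(\eta N)$, so $K$ has $O(\eta N)$ eigenvalues in $W$.

The middle half of $W$ contains $\asymp\eta N$ disjoint intervals of length $(4C+2)/N$. One of them contains a bounded number of eigenvalues. Taking $E$ to be its centre proves (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:below}}\label{sec:below}

We treat both parts together, and let $j\in\{1,2\}$ be the number of parameters. Write $H_\mu=H_V^\mu$ if $j=1$. If $j=2$, write $H_\mu=\Delta+V+\mu_1\Pi_1+\mu_2\Pi_2$ and $v_1=V(1)+\mu_1$. The only input from the previous sections is Proposition~\ref{prop:window}.

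For a given window, let $K_\mu$ be the truncation to $\{1,\dots,N\}$ and $K$ the truncation to $\{j+1,\dots,N\}$. The eigenvalues of $K$ do not depend on $\mu$, and we call them \emph{poles}. Put
\begin{align*}
  \varphi(x)&=\delta_j-(K-x)^{-1}\delta_{j+1}-(v_1-x)^{-1}\delta_1\,,\\
  \Phi(x)&=x-V(j)-\mu_j+\langle\delta_{j+1},(K-x)^{-1}\delta_{j+1}\rangle+(v_1-x)^{-1}\,,
\end{align*}
omitting the terms with $v_1$ if $j=1$. Then $(K_\mu-x)\varphi(x)=-\Phi(x)\delta_j$ and $\Phi'=\|\varphi\|^2$. Away from the singularities of $\Phi$, the eigenvalues of $K_\mu$ are thus the zeros of $\Phi$, and any two of them are separated by a singularity.

The \emph{weight} of an eigenvalue $E$ with normalized eigenvector $\psi$ is
\[
  w=\psi_j^2=\frac1{\Phi'(E)}=\frac{\partial E}{\partial\mu_j}\,.
\]
The values of $\mu_j$ for which $K_\mu$ has an eigenvalue of weight at least $w_0$ within distance $r$ of a pole form a set of measure at most
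\begin{equation}\label{eq:exclusion}
  2Nr/w_0\,.
\end{equation}
Indeed, this set is the image, under the function $\Phi+\mu_j$, of a set of measure at most $2Nr$ on which $\Phi'\leq1/w_0$.

By Proposition~\ref{prop:window} (1),
\begin{equation}\label{eq:leak}
  \|(H_\mu-x)\varphi(x)+\Phi(x)\delta_j\|\leq e^{-S}\|\varphi(x)\|\qquad\mbox{for }x\in W\,.
\end{equation}
The same holds with $H_\mu$ replaced by the matrix $K'_\mu$ of any window with $N'>N+1$.

A \emph{trap} is a window together with an eigenpair $(E,\psi)$ of $K_\mu$, where $E\in W$, $\|\psi\|=1$ and $\psi_j>0$. A \emph{configuration} is a finite family of traps with the same $\mu$. Its \emph{depth} is $\min_iS_i$. We say that it has \emph{margin} $R$ if
\begin{itemize}
\item $N_i\leq R$ for all $i$;
\item each $E_i$ is at distance at least $1/R$ from its poles, from $\R\setminus W_i$, and from the other $E_{i'}$;
\item when $j=2$, also $|E_i+E_{i'}-2v_1|\geq1/R$ for all $i,i'$, including $i=i'$.
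\end{itemize}
Margin $R$ implies margin $R'$ for all $R'>R$. For large $R$ it also implies that $w_i\geq R^{-3}$ and that $E_i$ is at distance at least $1/(2R)$ from the other eigenvalues of its matrix $K_\mu$. Consequently, if $\mu$ is changed by $r\leq R^{-10}$, the traps persist with margin $2R$. The energies change by $O(r)$ and the vectors by $O(Rr)$.

We say that a configuration is \emph{moved by at most $r$} if $\mu$, the $E_i$ and the $\psi_i$ change by at most $r$. The windows may be replaced in the process. In the following lemmas, $R$ is large depending on the number $n$ of traps and on a compact subset of $\cE$ containing a neighbourhood of all energies involved.

\begin{lemma}[Deepening]\label{lem:deepen}
For each $n$ there is $A_n\geq2$ with the following property. A configuration of $n$ traps with margin $R$ and depth at least $A_n\log R$ can be moved by at most $R^{-15}$ to one with margin $R^{A_n}$ and depth at least $R^{\eps_0}$.

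If $j=2$, one can instead keep the window and the energy of the first trap unchanged, and achieve $S_i\geq R^{\eps_0}$ for all $i\neq1$.
\end{lemma}

\begin{proof}
We treat the traps one at a time. Let $R'$ be the current margin, which is a bounded power of $R$. For the first assertion we vary $t=\mu_j$. For the second we vary $t=v_1$ and keep $\mu_2-(v_1-E_1)^{-1}$ constant. This fixes $E_1$, while
\[
  \frac{dE_i}{dt}=\frac{w_i}{(E_i-v_1)^2}-\frac{w_i}{(E_1-v_1)^2}
  =w_i\,\frac{(E_1-E_i)(E_1+E_i-2v_1)}{(E_i-v_1)^2(E_1-v_1)^2}\,.
\]
In both cases $|d\mu/dt|\lesssim R'^2$ and $|dE_i/dt|\gtrsim R'^{-5}$. As $t$ varies by $R'^{-20}$, the energy $E_i$ sweeps an interval of length $R'^{-26}$. This interval contains a window $W'$ with $R'^{26}\leq N'\leq R'^{26C_0}$. Choose $t$ so that $E_i$ is at distance at least $N'^{-3}$ from $\R\setminus W'$ and from the poles of $W'$.

By \eqref{eq:leak}, $\|(K'_\mu-E_i)\psi_i\|\leq e^{-S_i}$. If $A_n$ is large, $K'_\mu$ therefore has an eigenvalue within $e^{-S_i}$ of $E_i$. It is separated from the other eigenvalues by $N'^{-3}/2$, so its eigenvector is within $O(N'^3e^{-S_i})$ of $\psi_i$. This is the new trap. It has $S'\geq N'^{\eps_0}\geq R^{\eps_0}$, and the new margin is $2N'^3$.
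\end{proof}

Call a configuration \emph{admissible} if Lemma~\ref{lem:deepen} applies to it. The lemma produces an admissible configuration again, and so it can be iterated. In this way we can make the margin $R$ as large as we wish, with depth at least $R^\theta$, where $\theta=\eps_0/A_n$. The next two lemmas start from such a configuration.

\begin{lemma}[Creation]\label{lem:create}
Let $J\subset\cE$ be a fixed compact interval. One can move the configuration by at most $R^{-10}$ and add a trap with energy in $J$, so that the result is admissible.
\end{lemma}

\begin{proof}
Choose a subinterval of $J$ of length $1/R$ at distance at least $R^{-1/2}$ from the $E_i$ and, if $j=2$, from $v_1$ and the $2v_1-E_i$. It contains a window with data $W',N',B',S'$. Apply Lemma~\ref{lem:deepen} with $R$ replaced by $N'^{1/\eps_0}$. The old traps now have depth at least $N'\geq S'$ and a margin $R_1$ that is a bounded power of $R$.

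By Proposition~\ref{prop:window} (2), for every $\mu$ close to the current one, $K'_\mu$ has an eigenvalue in the middle half of $W'$ with weight at least $e^{-3B'}$. By \eqref{eq:exclusion} we can change $\mu_j$ by at most $R_1^{-20}$ so that every eigenvalue of such weight is at distance at least $e^{-4B'}$ from the poles. Adding this trap, we get a configuration with margin $e^{4B'}$ and depth at least $B'N'^{\eps_0}$. It is admissible for large $R$.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $j=2$ and let the first trap have weight $w$. One can move $\mu$ and the other traps by at most $R^{-10}$, and replace the first trap by at most $n_0+1$ new ones, so that the result is admissible. The new energies are within $R^{-10}$ of $E_1$. Each new weight is at most $\frac23w$, and the new weights sum to $w(1+O(R^{-2}))$.
\end{lemma}

\begin{proof}
As $\mu_2$ varies by $R^{-20}$, the energy $E_1$ sweeps an interval of length $R^{-24}$, which contains a window with data $W',N',B',S'$. Let $p$ be the pole that Proposition~\ref{prop:window} (2) provides for $K'$. With $s=e^{-2B'}$, the function $\Phi$ of the new window satisfies
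\begin{equation}\label{eq:residue}
  \Phi'(x)\geq\frac s{(x-p)^2}\,.
\end{equation}
Choose $\mu_2$ so that $E_1=p$. Then apply the second part of Lemma~\ref{lem:deepen}, with $R$ replaced by $N'^{1/\eps_0}$. We still have $E_1=p$, the other traps have depth at least $S'$, and the margin $R_1$ is a bounded power of $R$. On the other hand, $s$ and $\Gamma=e^{-S_1}$ are smaller than any power of $1/R$.

Now add $t$ to $\mu_2$, where $|t|\leq r=R_1^{-20}$. Let $(E,\psi)$ be the first trap, which depends on $t$. Let $(x,\xi)$ run through the normalized eigenpairs of $K'_\mu$. By \eqref{eq:leak},
\begin{equation}\label{eq:concentration}
  \sum(x-E)^2\langle\xi,\psi\rangle^2\leq\Gamma^2\,.
\end{equation}
We claim that
\begin{equation}\label{eq:overlap}
  \xi_2=\psi_2\langle\xi,\psi\rangle+O(\Gamma^{1/5})\qquad\mbox{if }|x-E|\leq\Gamma^{1/2}\,.
\end{equation}
To see this, let $y=E+\Gamma^{1/4}$, and take the inner product of $\xi$ with the vector in \eqref{eq:leak} for the old window. This gives
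\[
  \Phi(y)\xi_2=(y-x)\langle\xi,\varphi(y)\rangle+O(\Gamma R^C)\,.
\]
Since $\Phi(y)=\Gamma^{1/4}\psi_2^{-2}+O(\Gamma^{1/2}R^C)$ and $\varphi(y)=\psi/\psi_2+O(\Gamma^{1/4}R^C)$, the claim follows.

Let $F(x)=\min\{1,(x-p)_+/s\}$ and $U(t)=\langle\psi,F(K'_\mu)\psi\rangle$. We have $E\leq p-rR_1^{-4}$ at $t=-r$ and $E\geq p+rR_1^{-4}$ at $t=r$. By \eqref{eq:concentration}, $U(-r)=o(1)$ and $U(r)=1-o(1)$. A Lipschitz function of a symmetric matrix is Lipschitz in the Hilbert--Schmidt norm, with the same constant. Hence $|U(t)-U(t')|\leq2|t-t'|/s$, and $0.45\leq U\leq0.55$ on an interval of length $s/100$.

For $t$ in this interval, $\langle\xi,\psi\rangle^2\leq0.55$ whenever $x\leq p$ or $x\geq p+s$. If $p<x<p+s$, then $\xi_2^2\leq s$ by \eqref{eq:residue}, and so $\langle\xi,\psi\rangle=o(1)$ by \eqref{eq:concentration} and \eqref{eq:overlap}.

We take as new traps the eigenpairs with $\langle\xi,\psi\rangle^2\geq R^{-3}$. By \eqref{eq:concentration} they satisfy $|x-E|\leq\Gamma^{1/2}$. They therefore lie in $(p-1/N',p+1/N')$, which contains at most $n_0$ poles and hence at most $n_0+1$ eigenvalues of $K'_\mu$. It follows that their overlaps $\langle\xi,\psi\rangle^2$ sum to at least $1-R^{-2}$. The assertions about the weights now follow from \eqref{eq:overlap}, which also shows that each new weight is at least $R^{-7}$.

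Finally, by \eqref{eq:exclusion} we can choose $t$ in our interval so that all new energies are at distance at least $s^2$ from the poles. They are then separated from each other as well. The new configuration has margin $s^{-2}=e^{4B'}$ and depth at least $B'N'^{\eps_0}$, and so it is admissible for large $R$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:below}]
Start from any parameter $\mu^0$ and the empty configuration, with a large margin $R_0$. Enumerate the compact intervals $J_1,J_2,\dots\subset\cE$ with rational endpoints. In round $m$ we create a \emph{permanent} trap in the middle third of $J_m$. If $j=2$, we also create an \emph{active} trap there, and then split each active trap once; the resulting traps are again active. Before each creation or splitting we apply Lemma~\ref{lem:deepen} at least once, and often enough for the next lemma to be applicable.

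Each operation at least squares the margin. After a stage with margin $R$, the total further movement is therefore at most $2R^{-10}$. In particular the parameters converge to some $\mu$ with $|\mu-\mu^0|\leq2R_0^{-10}$. Since $\mu^0$ and $R_0$ are arbitrary, such $\mu$ are dense.

For a permanent trap, the energies and the unit vectors converge, and the depth tends to infinity. By \eqref{eq:leak} the limit is an eigenpair of $H_\mu$. Thus every $J_m$ contains an eigenvalue. This proves part (1) and the last assertion of part (2).

Now let $j=2$, and fix the active trap created in $J_m$. At each later stage consider the measure $\sum w_i\delta_{E_i}$, summed over its descendants. Let $\pi$ be a weak limit point of these measures, taken along the stages that follow an application of Lemma~\ref{lem:deepen}.

Consider a stage with margin $R$. It has $O(R)$ traps, whose energies are $1/R$ apart. All descendants of the $i$-th trap stay within $2R^{-10}$ of $E_i$, and their total weight stays between $w_i/2$ and $2w_i$. This has three consequences. First, $\pi$ is a nonzero measure supported in $J_m$. Second, $\pi$ is carried by a set of Lebesgue measure $O(R^{-9})$ for arbitrarily large $R$, so it is singular. Third, its atoms have mass at most $2\max_iw_i$, where the maximum is over the current descendants. This maximum tends to zero, because every active trap is split in every round. Hence $\pi$ is continuous.

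Let $\rho_{\mu'}$ be the spectral measure of $H_{\mu'}$ for the vector $\delta_2$. At a stage with parameter $\mu'$ and depth $S$, the bound \eqref{eq:leak} and the spectral theorem give
\[
  \rho_{\mu'}\bigl([E_i-e^{-S/2},E_i+e^{-S/2}]\bigr)\geq w_i-2e^{-S/2}\,.
\]
Along the chosen stages these intervals are disjoint and $Re^{-S/2}\to0$. Since $\rho_{\mu'}\to\rho_\mu$ weakly, we conclude that $\pi\leq\rho_\mu$. Therefore $\rho_\mu$ has a nontrivial singular continuous part in every $J_m$. As the essential spectrum is $[-2,2]$, this shows that $\sigma_{sc}(H_\mu)=[-2,2]$. The absolutely continuous spectrum is $[-2,2]$ by Proposition~\ref{prop:known} (1) and its invariance under finite rank perturbations. This completes the proof of Theorem~\ref{thm:below}.
\end{proof}

\end{document}
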